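\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\tr}{\tilde\rho}
\newcommand{\tu}{\tilde u}
\newcommand{\tP}{\tilde P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\let\na=\nabla
\let\p=\partial
\let\al=\alpha
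\let\ga=\gamma
\let\la=\lambda
\let\f=\frac

\begin{document}
\title[The sharp amplitude of short pulses for CNS]{The sharp amplitude of short pulse type initial data for the 3D compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Xu and Zhang proved global well-posedness of the 3D barotropic compressible Navier-Stokes equations for short pulse data of width $\delta$ and pressure $\delta^{-\al}$, provided that $\al\le\f{2\ga}{2\ga+1}$. We show that the optimal exponent is $\al_c=\f{2\ga}{\ga+1}$. For $\al\le\al_c$ we prove global existence under weaker hypotheses, with an explicit law for the collapse of the pulse. For every $\al>\al_c$ we construct smooth data which satisfy all their other hypotheses, with an arbitrarily small constant, and whose density blows up in finite time. This holds for $\ga=\f75$, for $\ga=\f53$ and for almost every $\ga\in(1,1+\f2{\sqrt3})$. For every $\ga\ge1$, the uniform density bound fails when $\al>\al_c$. The main step is to show that implosion survives perturbations which are small only in Lebesgue norms and which may contain almost empty regions.
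\end{abstract}
\maketitle

\section{Introduction}
This paper determines how large a short pulse can be before global regularity is lost for the system
\begin{equation}\label{CNS}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\qquad (t,x)\in\R^+\times\R^3,\\
&\p_t(\rho u)+\dv(\rho u\otimes u)-\Delta u+\na\rho^\ga=0,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad \lim_{|x|\to\infty}\rho(t,x)=1.
\end{aligned}\right.
\end{equation}
Here $\rho>0$ is the density, $u$ is the velocity, and $\ga\ge1$.

\subsection{Review of earlier work}\

$\bullet$ Local strong solutions were constructed by Solonnikov \cite{Sol}. Global solutions near a constant state are due to Matsumura and Nishida \cite{MN}, and global solutions of small energy to Hoff \cite{Hoff} and to Huang, Li and Xin \cite{HLX}. Wen \cite{Wen} gave a scaling invariant smallness condition when the far field is vacuum. Xu and Zhong \cite{XZ} recently gave one for a positive far field density. Their threshold depends on the ratio of the maximal density to the far field density, and for short pulses this ratio tends to infinity.

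$\bullet$ Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} constructed smooth self-similar implosions for the Euler equations and used them to prove blow-up for the viscous system. Their work was extended to $\ga=\f75$ and non-decaying density in \cite{BCG}, to non-radial data in \cite{CGSS}, and to $\ga=\f53$ in \cite{SWWZ}. In these papers the data are close to the imploding profile in Sobolev spaces of high order.

\subsection{Short pulse type initial data}
Following an idea of Christodoulou \cite{Chr}, He, Xu and Zhang \cite{HXZ} studied data modelled on
\begin{equation}\label{model}
\rho_0^\ga=1+\delta^{-\al}\varphi(x/\delta),\qquad
u_0=\delta^{1-\al}(\na\Delta^{-1}\varphi)(x/\delta)+\delta^{1-\f\al2}v(x/\delta),
\end{equation}
where $\delta\in(0,1]$, and $\varphi\ge0$ and $v$ are Schwartz functions. We write
\[
P=\rho^\ga,\quad a=P-1,\quad F=\dv u-a,\quad D_t=\p_t+u\cdot\na,\quad \dot u=D_tu .
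\]
The energy is $E=\f12\|\sqrt\rho u\|_2^2+H(\rho)$ with $H(\rho)=\int h(\rho)\,dx$, where $h(\rho)=\f{\rho^\ga-1-\ga(\rho-1)}{\ga-1}$ if $\ga>1$ and $h(\rho)=\rho\ln\rho-\rho+1$ if $\ga=1$. A subscript $0$ denotes initial values. Theorem 1.1 of \cite{HXZ} assumes that
\begin{equation}\label{class}
\inf\rho_0\ge1,\quad\|a_0\|_\infty=\delta^{-\al},\quad \na\rho_0\in L^q\ \text{for some }q\in(3,\tfrac{10}3],\quad u_0\in H^2,
\end{equation}
and that
\begin{equation}\label{E0}
\mathcal E_0=\delta^{\al-3}\big(\|(\sqrt{\rho_0}u_0,\curl u_0,F_0)\|_2^2+H(\rho_0)\big)
+\delta^{2\al-1}\big(\|(\sqrt{\rho_0}\dot u_0,\dv u_0)\|_2^2+\|a_0\|_6^2\big)
\end{equation}
is below a threshold independent of $\delta$. For $\al\le\f{2\ga}{2\ga+1}$ it gives a global strong solution, weighted energy estimates, and the bounds
\begin{equation}\label{HXZb}
\rho^\ga\ge\tfrac12,\qquad \|a(t)\|_\infty\le C\delta^{-\al}.
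\end{equation}
This leaves two questions.

\smallskip
{\bf (Q1):} What is the largest $\al$ for which global existence and \eqref{HXZb} hold?

{\bf (Q2):} Smallness of $F_0$ means that the gas expands wherever it is compressed. Can such a pulse nevertheless implode?
\smallskip

The equations are invariant under the scaling (see \cite{LX})
\begin{equation}\label{scal}
(\rho,u)\mapsto\big(\Lambda^{-1}\rho,\ \Lambda^{-\f{\ga-1}2}u\big)\big(\Lambda^{-\ga}t,\Lambda^{-\f{\ga+1}2}x\big).
\end{equation}
It divides the far field density by $\Lambda$, multiplies $E$ by $\Lambda^{\f{\ga+3}2}$, and multiplies $\|\na u\|_2^2$ by $\Lambda^{\f{3-\ga}2}$. It turns \eqref{model} into a pulse of unit height and unit width exactly when $\al$ equals
\[
\al_c=\f{2\ga}{\ga+1}.
\]

\subsection{Main results and ideas of the proof}
We denote by $T^*$ the lifespan of the strong solution and by $X(t,x_0)$ its flow map.

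\subsubsection{Main result (I): global well-posedness up to $\al_c$}

\begin{theorem}\label{T1}
Let $\ga\ge1$. There are $\varepsilon_0,C>0$, depending only on $\ga$, with the following property. Let $\al>0$ and $\delta\in(0,1]$, assume \eqref{class}, and set
\[
\mathcal I_0=\delta^{\al-3}E_0+\delta^{2\al-3}\|\na u_0\|_2^2,\qquad \cS=\delta^{3(1-\al/\al_c)}\,\mathcal I_0 .
\]
If $\cS\le\varepsilon_0$, then \eqref{CNS} has a unique global solution with $\na\rho\in L^\infty(0,T;L^q)$ and $u\in W^{2,1}_q([0,T]\times\R^3)$ for all $T$. For all $t\ge0$ and $x_0\in\R^3$,
\begin{gather}
\Big|\rho^\ga(t,X(t,x_0))\Big(1-\big(1-\rho_0^{-\ga}(x_0)\big)e^{-\ga t}\Big)-1\Big|\le C\cS^{\f12},\label{law}\\
\|\na u(t)\|_2^2\le \f{C\,\mathcal I_0\,\delta^{3-\al}}{\min(1,t+\delta^\al)}.\label{grad}
\end{gather}
In particular \eqref{HXZb} holds.
\end{theorem}

\begin{rmk}
(1) By \eqref{elem} below, $\|a_0\|_2^2\le C\delta^{-\al}H(\rho_0)$, so $\mathcal I_0\le C\mathcal E_0$. Hence global existence and \eqref{HXZb} hold under the hypotheses of \cite{HXZ} for all $\al\le\al_c$. We do not claim their weighted energy estimates in this larger range.

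(2) No cancellation between $\dv u_0$ and $a_0$ is required, and no bound on $\dot u_0$. If $\al<\al_c$, then $\mathcal I_0$ may be as large as a negative power of $\delta$. Thus \eqref{model} is covered for arbitrary $\varphi\not\equiv0$ and $v$ once $\delta$ is small.
\end{rmk}

\subsubsection{Main result (II): blow-up beyond $\al_c$}

\begin{defi}\label{D1}
Let $\ga>1$ and $\beta=\f{\ga-1}2$. We write $\ga\in\mathcal G$ if there are $r\in(1,2)$ and a smooth radial pair $\bar S$, $\bar U=\bar U_R\,y/R$ on $\R^3$, $R=|y|$, such that
\[
(r-1)\bar S+(y+\bar U)\cdot\na\bar S+\beta\bar S\dv\bar U=0,\qquad
(r-1)\bar U+(y+\bar U)\cdot\na\bar U+\beta\bar S\na\bar S=0,
\]
and, for some $c>0$ and all $j\ge0$,
\begin{gather}
\bar S\ge c\jy^{1-r},\qquad|\na^j\bar S|+|\na^j\bar U|\le C_j\jy^{1-r-j},\label{decay}\\
1+\min(\p_R\bar U_R,\bar U_R/R)-\beta|\p_R\bar S|\ge c,\label{repul}\\
r<\mu\ga<3,\quad\text{where}\quad\mu=(r-1)/\beta.\label{range}
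\end{gather}
\end{defi}

The set $\mathcal G$ contains almost every $\ga\in(1,1+\f2{\sqrt3})$ and $\ga=\f75$. The profiles are those of \cite{MRRS,BCG}, and their properties are collected in \cite[Section 1.3]{CGSS}. It also contains $\ga=\f53$, by \cite[Theorem 1.1]{SWWZ}. The lower bound in \eqref{range} is the condition $\delta_{\rm dis}>0$ of \cite{CGSS}. The upper bound follows from the inequality $r<2-\f1\ga$ recorded there.

\begin{theorem}\label{T2}
Let $\ga\in\mathcal G$.
\begin{enumerate}
\item There is a compact family $\mathcal K\subset C_c^\infty(\R^3)\setminus\{0\}$ of non-negative functions with the following property. For every small $\delta$ there is $\varphi\in\mathcal K$ such that the solution with data \eqref{model}, $\al=\al_c$, $v=0$, has $T^*\le\delta^{\al_c}$.
\item Let $\al>\al_c$. Along a sequence $\delta\to0$ there are smooth data satisfying \eqref{class}, with $F_0=0$, $\curl u_0=0$ and $\mathcal E_0\to0$, for which $T^*\le C\delta^\al$.
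\end{enumerate}
In both cases $\limsup_{t\uparrow T^*}\|\rho(t)\|_\infty=\infty$.
\end{theorem}

So for $\ga\in\mathcal G$ the global existence statement of \cite{HXZ} is true if and only if $\al\le\al_c$, and at the endpoint the smallness assumption cannot be removed.

\subsubsection{Main result (III): density inflation for every $\ga$}
For $\ga\notin\mathcal G$ we do not prove blow-up. The exponent is still optimal for the bound \eqref{HXZb}.

\begin{theorem}\label{T3}
Let $\ga\ge1$ and $\al>\al_c$. For small $\delta$ there are smooth data satisfying \eqref{class}, with $F_0=0$ and $\curl u_0=0$, such that
\[
\mathcal E_0\to0\quad\text{and}\quad\delta^\al\sup_{t<T^*}\|a(t)\|_\infty\to\infty\qquad\text{as }\delta\to0 .
\]
\end{theorem}

\subsubsection{Idea of the proof}\

\underline{\it (i). Theorem \ref{T1}.} We rescale each dyadic time interval by \eqref{scal}. This gives a small energy problem of the type treated in \cite{Hoff,HLX}, which we estimate uniformly in the far field density. The rescaled energies decrease geometrically as the pulse collapses, so the errors can be summed.

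\underline{\it (ii). Theorem \ref{T2}.} This is the main part of the paper. Our data have $\dv u_0\ge0$, so they are not close to an imploding profile in any strong norm. There are two steps.

$\bullet$ {\it Rough approximation.} We cut the imploding gas into small cubes separated by thin, almost empty gaps. By harmonic approximation, the field $\na\Delta^{-1}a_0$ generated by a surrounding shell of high pressure can give each cube any prescribed velocity. We laminate the shell so that it has almost no mass and relaxes almost at once.

$\bullet$ {\it Rough stability of implosion.} We attach to the rough solution a smooth companion, driven towards it by nudging terms. A relative energy with a steep weight shows that their distance, and hence the nudging, vanishes to very high order at the singular time. The high frequencies of the density are damped because the pressure in the core is much larger than $(T-t)^{-1}$. Brouwer's theorem is then applied to the companion.

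Nudging comes from data assimilation; see \cite{AOT}, and \cite{Fei} for compressible flow. For relative energy see \cite{FJN}. The spectral splitting and the topological argument follow the scheme of \cite{MRRS,CGSS}, with weighted norms in the spirit of \cite{CCSV}.

\underline{\it (iii). Theorem \ref{T3}.} Beyond $\al_c$ a suitable pulse follows the pressureless Euler flow, which forms a caustic.

\medskip
\noindent{\bf Notations:} $\|\cdot\|_p$ is the norm of $L^p(\R^3)$, $B_R=\{|x|<R\}$ and $\jy=(1+|y|^2)^{1/2}$. We write $f\sim g$ if $C^{-1}g\le f\le Cg$. We fix a smooth $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. An expression such as $\int_IF\,dt$ is an integral along a trajectory.

\section{Global well-posedness}

Because of \eqref{scal}, we allow from now on any far field density $\eta\in(0,1]$. Then $a=P-\eta^\ga$, $F=\dv u-a$, and $H$ and $E$ are defined with $h_\eta(\rho)=\eta^\ga h(\rho/\eta)$. \emph{No constant below depends on $\eta$.}

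For data of finite energy, with density bounded above and below and with the regularity in \eqref{class}, there is a unique maximal strong solution \cite{Sol}. We call data \emph{smooth} if $\inf\rho_0>0$ and $(\rho_0-\eta,u_0)\in H^\infty$. By the classical local theory, smoothness persists on $[0,T^*)$ and the solution depends continuously on the data in $H^\infty$.

\subsection{The a priori estimates}
We have $\p_th_\eta+\dv(h_\eta u)=-a\dv u$ and
\begin{equation}\label{energy}
E(t)+\int_0^t\|\na u\|_2^2=E_0 .
\end{equation}
Separating the cases $\rho\le2\eta$ and $\rho\ge2\eta$ gives
\begin{equation}\label{elem}
a^2\le C\max(\rho,\eta)^\ga h_\eta(\rho),\qquad P\le C(1+h_\eta(\rho)).
\end{equation}
Since $\rho\dot u=\na F-\curl\curl u$,
\begin{equation}\label{ell}
\|\na F\|_2\le\|\rho\dot u\|_2,\qquad\|\na u\|_6\le C(\|\rho\dot u\|_2+\|a\|_6).
\end{equation}
Finally $D_tP^{-1}=\ga+\ga(F-\eta^\ga)P^{-1}$, so along a trajectory
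\begin{equation}\label{ODE}
P^{-1}(t)=P_0^{-1}e^{\ga\int_0^t(F-\eta^\ga)}+\ga\int_0^te^{\ga\int_{t'}^t(F-\eta^\ga)}\,dt'.
\end{equation}
In particular,
\begin{equation}\label{ODE2}
P^{-1}(t)\sim P_0^{-1}+t\qquad\text{if $t\le1$ and $\Big|\int_{t'}^tF\Big|\le1$ for all $t'\le t$.}
\end{equation}

\subsubsection{Estimates of the velocity}
The next two lemmas are versions of estimates of Hoff \cite{Hoff}.

\begin{lem}\label{Lmom}
Let $j\ge4$, and let $\chi(t,x)\in[0,1]$ be smooth with compactly supported derivatives. Put $\mathcal N_j=\int\chi^2|u|^{j-2}|\na u|^2+\|\chi|u|^{j/2}\|_6^2$. Then
\begin{equation}\label{mom}
\f d{dt}\int\rho\chi^2|u|^j+c\,\mathcal N_j\le C\int\chi^2a^2|u|^{j-2}+C\int\big(\rho|D_t\chi|+|\na\chi|^2\big)|u|^j .
\end{equation}
Moreover, for every measurable set $\Omega$ and every $\epsilon>0$,
\begin{equation}\label{mom2}
\int_\Omega\chi^2a^2|u|^{j-2}\le\epsilon\,\mathcal N_j+C_\epsilon\|a\|^j_{L^2\cap L^3(\Omega\cap\supp\chi)}.
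\end{equation}
\end{lem}
\begin{proof}
Test $\rho\dot u=\Delta u-\na a$ with $\chi^2|u|^{j-2}u$. The viscous term gives the dissipation $\int\chi^2|u|^{j-2}|\na u|^2$. The remaining terms are at most
\[
C\int\chi|\na\chi||u|^{j-1}(|\na u|+|a|)+C\int\chi^2|a||u|^{j-2}|\na u| .
\]
Young's and Sobolev's inequalities give \eqref{mom}. By H\"older's inequality, the left side of \eqref{mom2} is at most $\|\chi|u|^{j/2}\|_6^{2(j-2)/j}\|a\|^2_{L^{3j/(j+1)}(\Omega\cap\supp\chi)}$, and \eqref{mom2} follows.
\end{proof}

\begin{lem}\label{Lcrude}
There is $C_0=C_0(\ga)\ge1$ with the following property. Let $I=[t_0,t_1]$ have length at most $2$, let $M\ge1$, and suppose that $\rho\le M$ on $I$ and $\mathsf e:=E_0+\|\na u(t_0)\|_2^2\le M$. Then
\[
\sup_I\|\na u\|_2^2+\int_I\|\sqrt\rho\dot u\|_2^2\le CM^{C_0}\mathsf e,\qquad\int_I\|\na u\|_6^2\le CM^{C_0}\mathsf e^{\f13}.
\]
\end{lem}
\begin{proof}
In this proof $\lesssim$ allows a power of $M$. By \eqref{elem}, $\|a\|_2^2\lesssim\mathsf e$ and $\|a\|_\infty\lesssim1$. At time $t_0$ we have $\int\rho|u|^4\lesssim\|\sqrt\rho u\|_2\|u\|_6^3\lesssim\mathsf e$. Lemma \ref{Lmom} with $j=4$ and $\chi=1$ then gives $\int_I\int|u|^2|\na u|^2\lesssim\mathsf e$.

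Now test the momentum equation with $\p_tu$, and use $\p_ta+\dv(au)+((\ga-1)a+\ga\eta^\ga)\dv u=0$. This gives
\[
\f12\f d{dt}\|(F,\curl u)\|_2^2+\|\sqrt\rho\dot u\|_2^2=\int\rho\dot u\cdot(u\cdot\na u)-\int au\cdot\na F+\int\big((\ga-1)a+\ga\eta^\ga\big)F\dv u .
\]
By \eqref{ell} and $\|au\|_2\le C\|a\|_3\|\na u\|_2$, the right side minus $\f12\|\sqrt\rho\dot u\|_2^2$ is
\[
\lesssim\int|u|^2|\na u|^2+\|\na u\|_2^2+\|a\|_2^2.
\]
Integrating and using \eqref{energy} gives the first bound. The second follows from \eqref{ell} and $\|a\|_6^2\lesssim\mathsf e^{1/3}$.
\end{proof}

We also need the continuation criterion of \cite{SWZ} in the present class.

\begin{lem}\label{Lcont}
If $T^*<\infty$, then $\rho$ is unbounded on $[0,T^*)\times\R^3$.
\end{lem}
\begin{proof}
By scaling, take $\eta=1$. If $\rho$ is bounded, Lemma \ref{Lcrude} gives $\na u\in L^\infty_tL^2$ and $\sqrt\rho\dot u\in L^2_tL^2$. The estimate \cite[Proposition 2.3]{HXZ}, which requires no smallness, then yields
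\[
\f d{dt}\big(\|\sqrt\rho\dot u\|_2^2+\ga\|\dv u\|_2^2\big)+\|\na\dot u\|_2^2\le C\big(1+\|\sqrt\rho\dot u\|_2^3\big).
\]
By Gronwall's lemma, $\sqrt\rho\dot u\in L^\infty_tL^2$ and $\na\dot u\in L^2_tL^2$. Hence $F\in L^2_tL^\infty$, and $\rho$ is bounded below by \eqref{ODE}. Step 2 of the proof of \cite[Theorem 1.1]{HXZ} derives from these bounds alone that $\na\rho\in L^\infty_tL^q$ and $u\in W^{2,1}_q$ up to time $T^*$. The solution therefore continues past $T^*$, a contradiction.
\end{proof}

\subsubsection{Estimates of the effective viscous flux}
Let $\phi\in C_c^\infty(B_1)$ be radial and non-negative with integral $1$, and let $\phi_\la=\la^{-3}\phi(\cdot/\la)$. With $\Gamma=-1/(4\pi|x|)$, put
\[
J_\la=\phi_\la*\,,\qquad K_\la=\na(\Gamma-\phi_\la*\Gamma).
\]
By Newton's theorem $K_\la$ is supported in $B_\la$. Also $|\na^iK_\la|\le C|x|^{-2-i}$ for $i=0,1$, and $\dv(K_\la*f)=f-J_\la f$. The next lemma localizes the commutator identity of Lions \cite{Lions} and Desjardins \cite{Des}.

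\begin{lem}\label{Lflux}
For every interval $I$ and every trajectory $X=X(t)$,
\begin{equation}\label{flux}
\Big|\int_I(F-J_\la F)dt\Big|\le C\sup_I\int_{|x-X|<\la}\f{|\rho u|(x)}{|x-X|^2}dx+C\int_I\int_{|x-X|<\la}\f{|u(x)-u(X)|\,|\rho u|(x)}{|x-X|^3}dxdt .
\end{equation}
In particular,
\begin{equation}\label{flux2}
\Big|\int_I(F-J_\la F)dt\Big|\le C\la^{\f12}\sup_I\|\rho\|_\infty\Big(\sup_I\|\na u\|_2+\int_I\|\na u\|_2^{\f12}\|\na u\|_6^{\f32}\Big).
\end{equation}
\end{lem}
\begin{proof}
Differentiation in Lagrangian coordinates gives
\begin{align*}
\f d{dt}\int K_\la(X-x)\cdot\rho u(x)dx={}&\int K_\la(X-x)\cdot\rho\dot u(x)dx\\
&+\int\big[(u(X)-u(x))\cdot\na K_\la\big](X-x)\cdot\rho u(x)dx .
\end{align*}
The first term on the right is $(F-J_\la F)(X)$, because $\rho\dot u=\na F-\curl\curl u$. This proves \eqref{flux}. For \eqref{flux2} use $\|u\|_6\le C\|\na u\|_2$, $[u]_{C^{1/2}}\le C\|\na u\|_6$ and $\|u\|_\infty^2\le C\|\na u\|_2\|\na u\|_6$.
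\end{proof}

The following consequence is used in Sections 3 and 4, where $\ga>1$. It needs only a polynomial bound on $\na u$. Fix once and for all
\begin{equation}\label{nup}
\nu=\f14\Big(1-\f1\ga\Big),\qquad C_1=3C_0+3,\qquad p=\f{8(C_1+3)}\nu .
\end{equation}

\begin{lem}\label{Lshort}
Let $\ga>1$, $|I|\le\sigma\le1$ and $\la=\sigma^{1-\nu}$. For $t\in I$ let $O_t\subset\R^3$, and let $O_t'$ be its $\la$-neighbourhood. Suppose that $P\le M/\sigma$ on $O'_t$ and
\[
\int_I\|\na u\|_6^2\le M\sigma^{-C_1},\qquad\sup_I\int_{O_t'}\rho|u|^p+\int_I\|u\|^p_{L^{3p}(O_t')}\le M\sigma^{-\nu p/8}.
\]
Then, with $C=C(M,\ga)$, and for every trajectory with $X(t)\in O_t$ on $I$,
\begin{equation}\label{short}
\int_I\|u\|^2_{L^\infty(O_t')}\le C\sigma^{1-\f\nu2},\qquad\Big|\int_I(F+J_\la a)\,dt\Big|\le C\sigma^{\f\nu2}.
\end{equation}
\end{lem}
\begin{proof}
Let $\varsigma=\sigma^{C_1+2}\le\la$. Averaging over balls of radius $\varsigma$ contained in $O_t'$ gives
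\[
\|u\|_{L^\infty(O_t')}\le C\varsigma^{-1/p}\|u\|_{L^{3p}(O_t')}+C\varsigma^{1/2}\|\na u\|_6.
\]
The $L^2(I)$ norm of the right side is at most $C\sigma^{\f12-\f{C_1+3}p-\f\nu8}+C\sigma$. This is the first bound, and it implies $\int_I\|u\|_{L^\infty(O_t')}\le C\sigma^{1-\nu/4}$.

Next, $\rho\le C\sigma^{-1+4\nu}$ on $O_t'$, so $\|\rho u\|_{L^p(O_t')}\le C\sigma^{-1+4\nu-\nu/8}$. The first term on the right of \eqref{flux} is therefore at most $C\la^{1-3/p}\sigma^{-1+4\nu-\nu/8}\le C\sigma^{2\nu}$. We split the second term at $|x-X|=\varsigma$ and bound it by
\[
C\varsigma^{-3/p}\sigma^{-1+4\nu-\nu/8}\int_I\big(\varsigma^{1/2}\|\na u\|_6+\|u\|_{L^\infty(O_t')}\big)\le C\sigma^{3\nu}.
\]
Finally $J_\la F+J_\la a=J_\la\dv u$, whose integral is at most $C\la^{-1}\sigma^{1-\nu/4}=C\sigma^{3\nu/4}$ in absolute value.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Here $\eta=1$. Let $T^\star\le T^*$ be maximal such that, along every trajectory,
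\begin{equation}\label{boot1}
\Big|\int_{t'}^tF\Big|\le\f12(1+t-t')\qquad\text{for }0\le t'\le t<T^\star .
\end{equation}
By \eqref{ODE}, $P\le C/\min(1,t+\delta^\al)$ on $[0,T^\star)$. Put $\sigma_j=\min(1,2^j\delta^\al)$, $t_0=0$ and $t_{j+1}=t_j+\sigma_j$. All intervals below are cut at $T^\star$.

Apply \eqref{scal} with $\Lambda^\ga=\sigma_j^{-1}$. The interval $[t_j,t_{j+1}]$ acquires length $1$, and the preceding one has length between $\f12$ and $1$. On both the new density is at most $C$. The new energy is
\[
\sigma_j^{-\f{\ga+3}{2\ga}}E_0\le(\delta^\al/\sigma_j)^{\f12}\,\cS .
\]
For $j=0$, Lemma \ref{Lcrude} applies with $\mathsf e=\cS$. For $j\ge1$, \eqref{energy} provides a time in the preceding interval at which $\|\na u\|_2^2$ is at most twice the new energy, and we apply Lemma \ref{Lcrude} from that time. Scaling back gives \eqref{grad}.

The integral $\int F\,dt$ is invariant under \eqref{scal}. We use \eqref{flux2} with $\la=1$ in the new variables, together with $|J_1F|\le C\|F\|_2$. For every $I\subset[t_j,t_{j+1}]$ this gives $|\int_IF\,dt|\le C(\delta^\al/\sigma_j)^{1/4}\cS^{1/2}$. The terms with $\sigma_j<1$ form a geometric series, so
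\[
\Big|\int_{t'}^tF\Big|\le C\cS^{\f12}(1+t-t').
\]
For small $\varepsilon_0$ this improves \eqref{boot1}. Thus $T^\star=T^*$, and $T^*=\infty$ by Lemma \ref{Lcont}.

Let $Z=P_0^{-1}e^{-\ga t}+1-e^{-\ga t}$. Since $P_0\ge1$, we have $Z\sim\min(1,P_0^{-1}+t)$. Inserting the last estimate in \eqref{ODE} gives
\[
|P^{-1}-Z|\le C\cS^{1/2}\big(P_0^{-1}e^{-\ga t/4}+\min(t,1)\big)\le C\cS^{1/2}Z .
\]
This proves \eqref{law}. \qed

\section{Implosion under rough perturbations}

Fix $\ga\in\mathcal G$ and a profile as in Definition \ref{D1}. With $\nu$ and $p$ as in \eqref{nup}, put
\[
\theta=\f\nu{48},\qquad\delta_*=\mu\ga-r=\mu+r-2>0,\qquad\kappa=\f12\min(\delta_*,1).
\]
For a small $T>0$ and $0\le t<T$ we use the variables
\[
\tau=T-t,\qquad\ell=\tau^{1/r}=e^{-s},\qquad y=x/\ell,\qquad d=|x|+\ell .
\]
The values of $s$ and $d$ at $t=0$ are $s_0$ and $d_0$. This section proves the following result.

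\begin{prop}\label{Prob}
For every $A\ge1$ there are $T\in(0,\f12)$, $\epsilon>0$, a closed finite dimensional ball $\mathbb B$, and a continuous family $(\rho_*^z,u_*^z)_{z\in\mathbb B}$ in $C^\infty(\R^3)$ with the following properties. First,
\begin{equation}\label{ref}
\rho_*^z\sim d_0^{-\mu},\qquad|u_*^z|\le Cd_0^{1-r}\mathbf 1_{B_2},
\end{equation}
with constants depending only on the profile. Second, let $\eta\in(0,1]$, and let $(\rho_0^z,u_0^z)_{z\in\mathbb B}$ be any continuous family of smooth data such that
\begin{gather}
E_0^z\le A,\qquad\|a_0^z\|_{L^p(|x|\ge1)}\le A,\qquad\rho_0^z\le2\rho_*^z\ \text{ on }B_1,\label{H1}\\
\|\rho_0^z-\rho_*^z\|_{L^2(B_1)}+\|u_0^z-u_*^z\|_{L^2\cap L^{2p}(\rho_0^zdx)}\le\epsilon.\label{H2}
\end{gather}
Then $T^*\le T$ for at least one $z$.
\end{prop}

No derivative of the data and no lower bound for the density enters \eqref{H1}--\eqref{H2}.

\subsection{The linearized Euler operator}
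For pairs $Z=(S,U)$ and $Z'=(S',U')$, and with $\bar Z=(\bar S,\bar U)$, set
\begin{align*}
\cB(Z,Z')&=(U\cdot\na S'+\beta S\dv U',\ U\cdot\na U'+\beta S\na S'),\\
\cL W&=-(r-1+y\cdot\na)W-\cB(\bar Z,W)-\cB(W,\bar Z).
\end{align*}
Let $\psi=R_1+\jy$, where $R_1\ge1$ is chosen below, and let $\Phi_k=\psi^{2k}\jy^{2(r-1-\kappa)-3}$. We define $X^k$ as the completion of $C_c^\infty$ under the Hilbert norm
\[
\|W\|_{X^k}^2=\int\Phi_0|W|^2+\int\Phi_k|\na^kW|^2 .
\]
By interpolation and Sobolev's inequality on dyadic annuli, this norm controls $\|W\|_{X^j}$ for $j\le k$, and
\begin{equation}\label{sob}
|\na^jW|\le C\jy^{1-r+\kappa-j}\|W\|_{X^k}\qquad(j\le k-2).
\end{equation}
By \eqref{decay}, $\bar Z$ belongs to every $X^k$.

\begin{lem}\label{Llin}
One can choose $R_1$ and $k_0$ so that, for all $k\ge k_0$ and $\kappa_1<\kappa$, there are $C,R$ with
\begin{equation}\label{diss}
\langle\cL W,W\rangle_{X^k}\le-\kappa_1\|W\|_{X^k}^2+C\|W\|_{L^2(B_R)}^2\qquad(W\in C_c^\infty).
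\end{equation}
\end{lem}
\begin{proof}
The operator is symmetric hyperbolic, and
\[
-(r-1)+\f{\dv(y\Phi_0)}{2\Phi_0}=-\kappa+O(\jy^{-2}).
\]
Integration by parts therefore bounds the part of order zero by $\int(-\kappa+C\jy^{-1})\Phi_0|W|^2$.

At order $k$ the same term appears, with $C$ independent of $k$, together with two terms proportional to $k$. The first comes from differentiating $\psi^{2k}$ and is at most
\[
k\int\f{\jy+C\jy^{1-r}}{\psi}\,\Phi_k|\na^kW|^2.
\]
The second is the leading commutator. With $W'=(S',U')=\na^{k-1}W$, it is
\[
-k\int\Phi_k\Big[(\delta_{il}+\p_i\bar U^l)\,\p_lW'\cdot\p_iW'+\beta\,\p_i\bar S\,\big(\p_lS'\p_iU'^l+\p_iS'\p_lU'^l\big)\Big].
\]
Two integrations by parts replace $\p_iS'\p_lU'^l$ by $\p_lS'\p_iU'^l$, up to lower order terms. The symmetric matrix $\na\bar U$ has eigenvalues $\p_R\bar U_R$ and $\bar U_R/R$. So the total coefficient of $\Phi_k|\na^kW|^2$ is at most $-\kappa+C\jy^{-1}-k\Theta$, where
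\[
\Theta=1+\min(\p_R\bar U_R,\bar U_R/R)-\beta|\p_R\bar S|-\f{\jy+C\jy^{1-r}}{R_1+\jy}.
\]
We have $\Theta\ge\f{R_1}{R_1+\jy}-C\jy^{-r}\ge\f1{4\jy}$ outside a ball that does not depend on $R_1$. On that ball \eqref{repul} gives $\Theta\ge c/2$ if $R_1$ is large. Thus $\Theta\ge c'\jy^{-1}$ everywhere, and the coefficient is at most $-\kappa$ for large $k$.

All remaining terms are bounded by $C_k\|W\|_{X^k}\big(\sum_{j<k}\int\jy^{-1}\Phi_j|\na^jW|^2\big)^{1/2}$. Using the factor $\jy^{-1}$ outside a large ball and interpolation inside it, we obtain \eqref{diss}.
\end{proof}

Fix $k\ge\max(k_0+2,8)$ and $\kappa_1\in(\kappa(1-r\theta),\kappa)$. The linear flow preserves $C_c^\infty$, and by \eqref{diss} it extends to a strongly continuous semigroup on $X^{k-2}$. The last term in \eqref{diss} is the quadratic form of a compact operator. Compact perturbations do not change the essential growth bound, so this bound is at most $-\kappa_1$; see \cite[Sections IV.2 and V.3]{EN}.

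Choose $\kappa'\in(\kappa(1-r\theta),\kappa_1)$ so that no eigenvalue has real part $-\kappa'$. Let $\cP$ be the finite rank spectral projection for the eigenvalues with real part larger than $-\kappa'$. For some $c>0$ and a suitable Euclidean norm $|\cdot|$ on $\operatorname{Ran}\cP$,
\begin{equation}\label{split}
\|e^{s\cL}(1-\cP)\|_{X^{k-2}\to X^{k-2}}\le Ce^{-(\kappa'+c)s},\qquad\big((\cL+\kappa')z\big)\cdot z\ge c|z|^2\quad(z\in\operatorname{Ran}\cP).
\end{equation}
Let $\mathbb B$ be the closed unit ball of $\operatorname{Ran}\cP$. By density there is a linear map $\mathcal T:\operatorname{Ran}\cP\to C_c^\infty$ with $\cP\mathcal Tz=z$.

\subsection{The companion system}
Given $W$, write $(S,U)=\bar Z+W$ and define, where $S>0$,
\[
\Big(\f{\sqrt\ga}\beta\,\tr^{\,\beta},\ \tu\Big)(t,x)=\f{\ell^{1-r}}r\,(S,U)(s,y).
\]
We take
\begin{equation}\label{W0}
W(s_0)=e^{-\kappa's_0}\mathcal Tz,\qquad\rho_*^z=\tr(0),\qquad u_*^z=\zeta(|x|)\tu(0).
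\end{equation}
Then \eqref{ref} holds for small $T$. To prove Proposition \ref{Prob} we suppose, for a contradiction, that \emph{the solutions $(\rho,u)$ exist on $[0,T]$ for all $z\in\mathbb B$.}

We shall choose large parameters $M_1,M_0,m,N,Y$ in this order, then $T$, and then $\epsilon$. Set
\[
n=\rho-\tr,\quad w=u-\tu,\quad\tP=\tr^{\,\ga},\quad\omega=\jy^{-rN}\zeta(|x|/\tau^\theta),\quad\xi=\zeta(|y|/Y),
\]
and let $\la=\tau^m$ and $J=J_\la$. The nudging terms are
\begin{equation}\label{fg}
f=\f{\xi\,J^2(\xi n)}{\la\,\omega\,\ga\tr^{\,\ga-2}},\qquad g=\f{\xi\,J^2(\xi\rho w/\tr)}{\la^2\,\omega}.
\end{equation}
They are supported in $|y|\le2Y$. The companion is the solution of
\begin{equation}\label{comp}
\p_sW=\cL W-\cB(W,W)+(0,b^2\Delta U)+\cF
\end{equation}
with initial value \eqref{W0}, where
\[
b=\zeta\Big(\f{|x|}{2\tau^\theta}\Big)\Big(\f{r\ell^{r-2}}{\tr}\Big)^{\f12},\qquad\cF=r^2\ell^{2r-1}\big(\sqrt\ga\,\tr^{\,\beta-1}f,\ g/\tr\big).
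\]
On $|x|\le2\tau^\theta$, equation \eqref{comp} says exactly that
\begin{equation}\label{comp2}
\p_t\tr+\dv(\tr\tu)=f,\qquad\tr(\p_t\tu+\tu\cdot\na\tu)-\Delta\tu+\na\tP=g .
\end{equation}

Suppose that $\|W\|_{X^k}\le2M_1e^{-\kappa's}$. The support of $b$ lies in $|x|\le4\tau^\theta$, that is, in $|y|\le4e^{(1-r\theta)s}$. There $\jy^\kappa\|W\|_{X^k}$ is small for small $T$, because $\kappa'>\kappa(1-r\theta)$. So \eqref{sob} gives
\begin{equation}\label{point}
\tr\sim d^{-\mu},\qquad|\na^j\tr|\le Cd^{-\mu-j},\qquad|\na^j\tu|\le Cd^{1-r-j}\qquad(|x|\le4\tau^\theta,\ j\le2),
\end{equation}
with constants depending only on the profile. Outside this region the sign of $S$ plays no role in \eqref{comp}.

On the support of $b$ we have $b^2\jy^{-2}\le Ce^{-\delta_*s}\jy^{\delta_*-r}\le Ce^{-2\kappa s}$. In the same way, on each dyadic annulus rescaled to unit size, $b/\jy$ has $H^k$ norm at most $Ce^{-\kappa s}$. The product and commutator estimates on these annuli give
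\begin{equation}\label{nonlin}
\begin{aligned}
\|\cB(W,W)\|_{X^{k-2}}&\le C\|W\|_{X^k}^2,&\qquad|\langle\cB(W,W),W\rangle_{X^k}|&\le C\|W\|_{X^k}^3,\\
\|b^2\Delta U\|_{X^{k-2}}&\le Ce^{-2\kappa s},&\langle(0,b^2\Delta U),W\rangle_{X^k}&\le Ce^{-2\kappa s}\|W\|_{X^k}.
\end{aligned}
\end{equation}
The cubic bound uses the symmetry of $\cB(W,\cdot)$. For the last bound put $V=U-\bar U$. After one integration by parts, the terms with more than $k$ derivatives of $V$ are at most
\[
-\int\Phi_kb^2|\na^{k+1}V|^2+C\int\Phi_k\,b\,\big(|\na b|+b/\jy\big)|\na^{k+1}V||\na^kV|\le Ce^{-2\kappa s}\|W\|_{X^k}^2 .
\]

The source $\cF$ is locally Lipschitz in $W$, both in $X^k$ and in $X^0$. For the difference of two solutions the analogous energy estimate closes in $X^0$, since the principal viscous term contributes at most $\f12\int\Delta(\Phi_0b^2)|U_1-U_2|^2$. The usual parabolic regularization for symmetric hyperbolic systems therefore gives a unique local solution of \eqref{comp}. It continues as long as $\|W\|_{X^k}$ stays below $2M_1e^{-\kappa's}$. By the difference estimate and interpolation, it depends continuously on $z$ in $C_sX^{k-2}$.

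\begin{lem}\label{Lcomp}
There is $M_1$ such that the following holds for small $T$. Suppose that on $[s_0,s_1]$
\begin{equation}\label{B1}
\|W\|_{X^k}\le M_1e^{-\kappa's},\qquad|\cP W|\le e^{-\kappa's},
\end{equation}
and $\|\cF\|_{X^k}\le e^{-s}$. Then $\|W\|_{X^k}\le\f12M_1e^{-\kappa's}$ there. Moreover $\f d{ds}|e^{\kappa's}\cP W|>0$ whenever $|e^{\kappa's}\cP W|=1$.
\end{lem}
\begin{proof}
By \eqref{nonlin}, $\|\p_sW-\cL W\|_{X^{k-2}}\le CM_1^2e^{-2\kappa's}$, which is $o(e^{-\kappa's})$ as $T\to0$. With \eqref{split} this gives the last assertion. With Duhamel's formula for $(1-\cP)W$ it also gives $\|W\|_{X^{k-2}}\le Ce^{-\kappa's}$, where $C$ does not depend on $M_1$. Then \eqref{diss} and \eqref{nonlin} imply
\[
\f12\f d{ds}\|W\|_{X^k}^2\le-\kappa_1\|W\|_{X^k}^2+Ce^{-2\kappa's}+CM_1^3e^{-3\kappa's}.
\]
Since $\kappa_1>\kappa'$, we get $\|W\|_{X^k}\le Ce^{-\kappa's}$ with $C$ independent of $M_1$.
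\end{proof}

\subsection{The estimates of the rough solution}
Define the relative energy by
\[
\Pi=\f{P-\tP-\ga\tr^{\,\ga-1}n}{\ga-1},\qquad e=\f12\rho|w|^2+\Pi,\qquad\cR=\int\omega e\,dx,
\]
and put $G(t)=\sup_{|x|\le2\tau^\theta}|w|^2/d$. We work on an interval $[0,t^\star]$, $t^\star<T$, on which \eqref{B1} holds together with
\begin{gather}
\rho\le M_0d^{-\mu}\ \text{ on }B_{1/2},\qquad t\|P\|_{L^\infty(|x|\ge1/2)}+\|a\|_{L^p(|x|\ge1/2)}\le M_0,\label{B2}\\
\cR\le\tau^{N(1-r\theta)-1}.\label{B3}
\end{gather}
Constants $C$ may now depend on $A,M_1,M_0,m,N,Y$, but not on $T,\epsilon,\eta,z,t^\star$. The exponent in $\tau^{-O(1)}$ depends only on $\ga$ and the profile. We call a quantity \emph{negligible} if it is at most $C\tau^{j(N)}$, where $j(N)\to\infty$ as $N\to\infty$ for fixed $m$.

\begin{lem}\label{Lrough}
For suitable $M_0,m,N$, any $Y$, and small $T$, the bounds \eqref{B2} hold with $M_0/2$ in place of $M_0$. Moreover $\|\cF\|_{X^k}\le e^{-s}$ and $\int_0^{t^\star}G\le CT^{1/2}$.
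\end{lem}
\begin{proof}
We divide $(0,T)$ into the dyadic intervals $[2^{-j-1}T,2^{-j}T]$, $j\ge1$, and their reflections about $T/2$. On such an interval $I$, of length $\sigma$, we have $\sigma\sim\min(t,\tau)$. All intervals are cut at $t^\star$. Put $t_*=T^{20p}$.

\smallskip\noindent{\bf Step 1. Global polynomial bounds.}
By \eqref{B2}, \eqref{range} and \eqref{elem}, we have $\rho\le C\sigma^{-3}$ and $\|a\|_{L^2\cap L^p}\le C\tau^{-3}$. By \eqref{energy}, the interval preceding $I$ contains a time at which $\|\na u\|_2^2\le C/\sigma$. Lemma \ref{Lcrude}, and Lemma \ref{Lmom} with $\chi=1$, give
\begin{gather}
\sup_I\|\na u\|_2^2+\int_I\|\na u\|_6^2\le C\sigma^{-C_1},\label{c1}\\
\int\rho|u|^j(t)+\int_0^t\|u\|_{3j}^j\le C\tau^{-3j}\qquad(j=p,\,2p).\label{c2}
\end{gather}
For $t\ge t_*$ we have $\sigma\ge c\tau^{20p}$, so these bounds and the bound on $\rho$ are $C\tau^{-O(1)}$.

For $t\le t_*$ we have $P\le C/\sigma$ and $\tau^{-3p}\le C\sigma^{-\nu p/8}$. So Lemma \ref{Lshort} applies with $O_t=\R^3$. The term in \eqref{short} containing $a$ is pointwise at most $C\sigma^{-3/p}\|a\|_p\le C\sigma^{-1/2}$. Summing over the dyadic intervals, we find
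\begin{equation}\label{early}
\int_0^{t_*}\|u\|_\infty^2\le Ct_*^{1/2},\qquad\Big|\int_{t'}^tF\Big|\le CT^{\nu/2}\quad(t'\le t\le t_*).
\end{equation}

\smallskip\noindent{\bf Step 2. Closeness in the inner region.}
On $|x|\le2\tau^{2\theta}$ we have $\omega\ge c\tau^{N(1-2r\theta)}$. Hence \eqref{B3} gives, for large $N$,
\begin{equation}\label{esmall}
\int_{|x|\le2\tau^{2\theta}}e\le C\tau^{Nr\theta-1}\le\tau^{N\theta}.
\end{equation}
On $\supp\omega$ we have $\rho\le C\tr$, and therefore
\begin{equation}\label{Pi}
\Pi\sim\tr^{\,\ga-2}n^2,\qquad(P-\tP)\,n\sim\tr^{\,\ga-1}n^2 .
\end{equation}
So $n$ and $\rho w$ are negligible in $L^2(|x|\le2\tau^{2\theta})$. Each derivative falling on $J$ in \eqref{fg} costs a factor $\tau^{-m}$. It follows that $\|f\|_\infty$ and $\|\cF\|_{X^k}$ are negligible, which proves the assertion on $\cF$.

Let $|x|\le\f32\tau^{2\theta}$ and $\varsigma=\tau^{N\theta/4}$. By \eqref{point}, \eqref{esmall} and \eqref{Pi}, the ball of radius $\varsigma$ about $x$ carries $\rho$-mass at least $c\varsigma^3$. Comparing $w(x)$ with its $\rho$-weighted mean on this ball gives $|w(x)|\le C\varsigma^{1/2}(\|\na u\|_6+\tau^{-1})$. By \eqref{c1},
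\begin{equation}\label{wsmall}
\int_{I\cap\{t\ge t_*\}}\|w\|^2_{L^\infty(|x|\le\f32\tau^{2\theta})}\quad\text{is negligible.}
\end{equation}

\smallskip\noindent{\bf Step 3. The outer region.}
Let $\chi=1-\zeta(8|x|/\tau^{2\theta})$, and let $\mathcal A_t=\{\f18\tau^{2\theta}\le|x|\le\f14\tau^{2\theta}\}$. By \eqref{B2}, $\|a\|_{L^2\cap L^p(\supp\chi)}\le C\tau^{-6\theta}$. For $j=p$, the last term of \eqref{mom} is at most
\[
C\tau^{-1-6\theta}\int_{\mathcal A_t}(1+|u|^{p+1}).
\]
Its integral over $[0,t_*]$ is bounded, by H\"older's inequality and \eqref{c2} with $j=2p$. For $t\ge t_*$ write $u=\tu+w$. On $\mathcal A_t$ we have $|\tu|\le C\tau^{-2\theta}$. The space-time $L^{p+1}$ norm of $w$ there is negligible on each dyadic interval, by interpolation between \eqref{wsmall} and \eqref{c2}. The initial value $\int\rho_0\chi^2|u_0|^p$ is at most $CT^{-2\theta p}$, by \eqref{ref}--\eqref{H2}. Thus
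\[
\int\rho\chi^2|u|^p(t)+\int_0^t\|\chi|u|^{p/2}\|_6^2\le C\tau^{-6\theta p}=C\tau^{-\nu p/8}.
\]
Let $O_t=\{|x|\ge\f12\tau^{2\theta}\}$. On its $\sigma^{1-\nu}$-neighbourhood we have $\chi=1$ and $P\le C/\sigma$. Lemma \ref{Lshort} gives, as in Step 1,
\begin{equation}\label{outer}
\int_I\|u\|_{L^\infty(O_t)}^2\le C\sigma^{1-\nu/2},\qquad\Big|\int_{t'}^tF\Big|\le CT^{\nu/2}\quad\text{if the trajectory lies in $O$ on $[t',t]$.}
\end{equation}
The bound on $\int G$ follows from \eqref{early}, \eqref{wsmall}, \eqref{outer} and \eqref{point}.

\smallskip\noindent{\bf Step 4. The density.}
We follow the trajectory starting at $x_0$. On $[0,t_*]$, by \eqref{early}, it moves by at most $T$ and its density at most doubles. Let $t_e$ be the first time $t\ge t_*$ with $|X(t)|\ge\tau^{2\theta}$, if there is one.

For $t_*\le t<t_e$, put $\tilde F=\dv\tu-\tP+\eta^\ga$. By \eqref{comp2},
\begin{equation}\label{log}
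D_t\ln\f\rho\tr+(P-\tP)=-(F-JF)-(J\tilde F-\tilde F)-J(F-\tilde F)-\f{f+w\cdot\na\tr}\tr .
\end{equation}
In this identity we may freeze the radius of $J$ on each dyadic interval, at a value comparable to $\tau^m$. By \eqref{flux2}, \eqref{c1} and \eqref{point}, the integrals of the first two terms on the right over any subinterval are at most $C\tau^{m/2-O(1)}$. Those of the last two are negligible by Step 2. We choose $m$ large and then $N$ large. The integral of the right side over any subinterval of $[t_*,t_e]$ is then at most $1$. Since $P-\tP\ge0$ when $\rho\ge\tr$, we conclude that
\[
\ln(\rho/\tr)(t)\le1+\max\big(0,\ln(\rho/\tr)(t_*)\big)\qquad(t_*\le t\le t_e).
\]

After $t_e$, and as long as it stays in $O_t$, the trajectory moves by at most $C(T-t_e)^{1/2}\le\f14|X(t_e)|$, by \eqref{outer}. So it stays in $O_t$, the quantity $d$ changes along it by a bounded factor, and its density at most doubles.

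Trajectories that meet $B_{1/2}$ start in $B_1$. By \eqref{H1} and the above, $\rho\le C'd^{-\mu}$ on $B_{1/2}$, where $C'$ depends only on the profile. Trajectories that meet $\{|x|\ge\f12\}$ start in $\{|x_0|\ge\f14\}$ and have $t_e=t_*$. Along them $\rho\le4\rho_0$, and $tP\le C'$ by \eqref{ODE2}. Using $\rho\,dx=\rho_0\,dx_0$ and \eqref{elem}, we obtain
\[
\int_{|x|\ge1/2}|a|^p\le C'E_0+\int_{|x|\ge1/2,\ \rho>8}P^p\le C'E_0+C'\int_{|x_0|\ge1/4,\ \rho_0>2}P_0^p .
\]
By \eqref{H1}, this is bounded in terms of $A$ and the profile. None of these final constants depends on $M_0$, so we may fix $M_0$ at the outset large enough to improve \eqref{B2} by a factor $2$.
\end{proof}

\subsection{The estimate of the relative energy}

\begin{lem}\label{Lrel}
For large $m,N,Y$ and small $T,\epsilon$, one has $\cR\le C\tau^{N(1-r\theta)}$ on $[0,t^\star]$.
\end{lem}
\begin{proof}
{\bf Step 1. The weighted identity.}
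Subtracting \eqref{comp2} from \eqref{CNS} gives
\begin{align}
&\p_tn+\dv(\rho w+n\tu)=-f,\label{neq}\\
&\rho D_tw-\Delta w+\na(P-\tP)=-\f\rho\tr\,g-\f n\tr(\Delta\tu-\na\tP)-\rho w\cdot\na\tu .\label{weq}
\end{align}
The two continuity equations give
\[
\p_t\Pi+\dv(\Pi u)=-(P-\tP)\dv w-(\ga-1)\Pi\dv\tu-\f n\tr\,w\cdot\na\tP-\ga\tr^{\,\ga-2}nf .
\]
Adding the product of \eqref{weq} with $w$, we get
\begin{equation}\label{rel}
\begin{aligned}
&\p_te+\dv\big(eu+(P-\tP)w\big)-\tfrac12\Delta|w|^2+|\na w|^2+\f\rho\tr\,w\cdot g+\ga\tr^{\,\ga-2}nf\\
&\qquad=-\rho\,w\otimes w:\na\tu-(\ga-1)\Pi\dv\tu-\f n\tr\,w\cdot\Delta\tu .
\end{aligned}
\end{equation}
Multiply by $\omega$ and integrate. By \eqref{fg}, the last three terms on the left produce
\[
\cD=\int\omega|\na w|^2+\la^{-2}\|J(\xi\rho w/\tr)\|_2^2+\la^{-1}\|J(\xi n)\|_2^2 .
\]

Where $\rho\le\tr/2$ we have $\Pi\ge c\tP$. Since $\tr^{\,\ga-1}\sim d^{2-2r}$, it follows that
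\begin{equation}\label{vac}
\tr|w|^2\le C(1+d^{2r-2}|w|^2)\,e .
\end{equation}
Also $d^{-2}\le C\tr d^{-r}$, because $\delta_*>0$. From these facts, \eqref{point} and \eqref{Pi}, the right side of \eqref{rel} and the quantities
\[
d^{-1}e|u|,\qquad d^{-1}|P-\tP||w|,\qquad d^{-2}|w|^2
\]
are all bounded by $C(d^{-r}+d^{r-2}|w|^2)e\le C(d^{-r}+G)e$.

On $|x|\le\tau^\theta$ we have $|\na^j\omega|\le Cd^{-j}\omega$ and, since $r<2$,
\[
\p_t\omega=-\f N\tau(1-\jy^{-2})\omega\le-\f N\tau\omega+Cd^{-r}\omega.
\]
On $\tau^\theta\le|x|\le2\tau^\theta$ we have $\tau|\p_t\omega|+d^j|\na^j\omega|\le C\tau^{N(1-r\theta)}$, and $\int e\le C$ there by \eqref{energy} and \eqref{range}. Since $d^{-r}=\tau^{-1}(1+|y|)^{-r}$, we can choose $Y$ so that the total coefficient $Cd^{-r}$ is at most $1/\tau$ for $|y|\ge Y$.

Put $\varrho=\ell^{-\mu}$. On $\supp\xi$ we have $\omega\sim1$ and $\tr\sim\varrho$. We arrive at
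\begin{equation}\label{R1}
\begin{aligned}
\f{d\cR}{dt}+\f{N-1}\tau\cR+\cD\le{}&\f C\tau\big(\varrho\|\xi w\|_2^2+\varrho^{\ga-2}\|\xi n\|_2^2\big)\\
&+CG\cR+C\tau^{N(1-r\theta)}(\tau^{-1}+G).
\end{aligned}
\end{equation}
Below, $\cQ$ denotes any quantity bounded by $C\la\tau^{-O(1)}\big(\cD+(1+G)\cR\big)$.

\smallskip\noindent{\bf Step 2. The velocity in the core.}
Write
\[
\xi w=(1-J)(\xi w)+J(\xi\rho w/\tr)-J(\xi wn/\tr).
\]
The last term has $L^2$ norm at most $\|\phi_\la\|_2\|n/\tr\|_{L^2(\supp\xi)}\|\xi w\|_2\le\f12\|\xi w\|_2$, since $n$ is negligible. The first has norm at most $C\la\|\na(\xi w)\|_2$. By \eqref{vac},
\begin{equation}\label{wcore}
\|\xi w\|_2^2\le C\la^2\big(\cD+\tau^{-O(1)}(1+G)\cR\big).
\end{equation}
So the term containing $\xi w$ in \eqref{R1} is of type $\cQ$.

\smallskip\noindent{\bf Step 3. The density in the core.}
Let $\Psi=K_\la*(\xi n)$ and $\mathcal M=\int\rho w\cdot\xi\Psi$. Then
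\[
\dv\Psi=(1-J)(\xi n),\qquad\la^{-1}\|\Psi\|_2+\|\na\Psi\|_2\le C\|\xi n\|_2,\qquad|\mathcal M|\le C\la\tau^{-O(1)}\cR .
\]
The operator $K_\la*\dv$ is bounded on $L^2$ uniformly in $\la$, and $\|\p_\la K_\la\|_1\le C$. Hence \eqref{neq} and \eqref{fg} give $\|\p_t\Psi\|_2\le C\tau^{-O(1)}\cR^{1/2}$. By \eqref{weq},
\begin{align*}
\f{d\mathcal M}{dt}={}&\int(P-\tP)\,\xi\dv\Psi-\int\Big(\na w:\na(\xi\Psi)+\f\rho\tr\,g\cdot\xi\Psi\Big)+\int\rho\,\xi w\cdot D_t\Psi\\
&+\int\Big((P-\tP)\na\xi+\rho w\,D_t\xi-\xi\f n\tr(\Delta\tu-\na\tP)-\xi\rho w\cdot\na\tu\Big)\cdot\Psi .
\end{align*}
We treat the four integrals in turn.
\begin{itemize}
\item By \eqref{Pi}, the first is at least $c\varrho^{\ga-1}\|\xi n\|_2^2-C\varrho^{\ga-1}\|J(\xi n)\|_2^2$. The negative term is of type $\cQ$.
\item The second is bounded by $C\cD^{1/2}\|\xi n\|_2$, because $\|g\|_2\le C\la^{-1}\cD^{1/2}$.
\item The third is bounded by $C\tau^{-O(1)}(1+G)^{1/2}\cR^{1/2}\|\xi w\|_2$. This is of type $\cQ$ by \eqref{wcore}.
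\item The fourth is of type $\cQ$, because $\|\Psi\|_2\le C\la\|\xi n\|_2$.
\end{itemize}
Therefore
\begin{equation}\label{Meq}
\f{d\mathcal M}{dt}\ge c\varrho^{\ga-1}\|\xi n\|_2^2-C\varrho^{1-\ga}\cD-\cQ .
\end{equation}

\smallskip\noindent{\bf Step 4. Conclusion.}
Set $\cR_1=\cR-L(\tau\varrho)^{-1}\mathcal M$. We take the constant $L$ so large that \eqref{Meq} cancels the term containing $\xi n$ in \eqref{R1}. The price is the term
\[
\f{CL}{\tau\varrho^{\ga}}\,\cD=CL\,\ell^{\delta_*}\cD,
\]
which is absorbed for small $T$ because $\delta_*>0$. The derivative of the coefficient of $\mathcal M$ gives a term of type $\cQ$. We take $m$ so large that all the factors $\la\tau^{-O(1)}$ are at most $\tau$. Then $\cR_1=(1+O(\tau))\cR$, and for small $T$
\[
\f{d\cR_1}{dt}+\f{N-2}\tau\cR_1\le CG\cR_1+C\tau^{N(1-r\theta)}(\tau^{-1}+G).
\]
If $Nr\theta\ge3$, the function $\mathsf y=\tau^{-N(1-r\theta)}\cR_1$ satisfies
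\[
\mathsf y'+\mathsf y/\tau\le CG(1+\mathsf y)+C/\tau.
\]
By \eqref{H1} and \eqref{H2}, $\mathsf y(0)\le1$ if $\epsilon$ is small in terms of $T$. Since $\int G\le CT^{1/2}$, we get $\mathsf y\le C$.
\end{proof}

\subsection{Proof of Proposition \ref{Prob}}
The bounds \eqref{B1}--\eqref{B3} hold at $t=0$. Lemmas \ref{Lcomp}, \ref{Lrough} and \ref{Lrel} strictly improve all of them except the bound on $\cP W$. So for each $z$ they persist up to
\[
s^*(z)=\inf\{s\ge s_0:\ |e^{\kappa's}\cP W(s)|=1\}.
\]
Suppose that $s^*(z)=\infty$. Then $n$ is negligible in $L^2(|y|\le1)$ for all $t<T$, while $\tr\sim\ell^{-\mu}$ there. Hence $\|\rho(t)\|_\infty\ge c\ell^{-\mu}\to\infty$ as $t\to T$. This is impossible, since the solution exists on $[0,T]$.

Thus $s^*(z)<\infty$ for all $z$, and in particular $\operatorname{Ran}\cP\ne\{0\}$. By the transversality in Lemma \ref{Lcomp} and continuous dependence, $s^*$ is continuous. It equals $s_0$ on $\p\mathbb B$. So $z\mapsto e^{\kappa's^*}\cP W(s^*)$ is a retraction of $\mathbb B$ onto $\p\mathbb B$, which contradicts Brouwer's theorem. \qed

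\section{Blow-up and inflation of short pulses}

In Subsections 4.1 and 4.2 we take $\ga\in\mathcal G$, and $(\rho_*^z,u_*^z)$ is a family given by Proposition \ref{Prob}. We omit the index $z$. All functions constructed depend continuously on $z$, and all estimates are uniform in $z$.

\subsection{Approximation by expanding data}

\begin{lem}\label{Lrunge}
For every $\epsilon'>0$ there are $\vartheta\in(0,1)$ and non-negative functions $\varphi_1\in C_c^\infty(B_7)$ and $\varphi_2\in C_c^\infty(\{3<|x|<4\})$, with $\varphi_1\ge\vartheta$ on $B_6$, such that the following holds. For all $\eta$ with $\eta^\ga\le\vartheta$, the functions
\[
\rho^\flat=(\eta^\ga+\varphi_1)^{1/\ga},\qquad u^\flat=\na\Delta^{-1}(\varphi_1+\varphi_2)
\]
satisfy
\[
\rho^\flat\le\rho_*\mathbf 1_{B_1}+\epsilon',\qquad\|\rho^\flat-\rho_*\|_{L^2(B_1)}+\|u^\flat-u_*\|_{L^2\cap L^{2p}(\rho^\flat dx)}\le\epsilon'.
\]
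\end{lem}
\begin{proof}
Take finitely many disjoint closed cubes $Q_i\subset B_1$ with centres $x_i$, and a smooth $\chi_0$ with values in $[0,1]$ supported in $Q=\bigcup Q_i$. We can make the diameters of the cubes and the measure of $B_1\cap\{\chi_0\ne1\}$ as small as we wish. Put $\varphi_0=\chi_0\rho_*^\ga$ and $v=u_*-\na\Delta^{-1}\varphi_0$. The modulus of continuity of $v$ is bounded independently of the cubes. Hence $\max_i\sup_{Q_i}|v-v(x_i)|$ is as small as we wish.

We use Walsh's theorem \cite[Section 2.6]{AG}: if a compact set has connected complement, then every function harmonic near it is a uniform limit on it of harmonic polynomials. We apply it to slightly larger disjoint cubes, so that the gradients converge on $Q$. We approximate each of the finitely many functions that equal a coordinate on one cube and vanish on the others. Linear combinations with coefficients $v(x_i)$ give a harmonic polynomial $\mathsf H$, of bounded degree and continuous in $z$, such that $\sup_Q|\na\mathsf H-v|$ is as small as we wish.

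Fix $0\le\mathsf b\in C_c^\infty(3,4)$, $\mathsf b\not\equiv0$. If $\mathsf Y_j$ is a spherical harmonic of degree $j$, then on $B_3$
\[
\Delta^{-1}\big(\mathsf b(|x|)\mathsf Y_j\big)=-\f{|x|^j\mathsf Y_j}{2j+1}\int\mathsf b(R)R^{1-j}dR .
\]
So there is $\varphi_2\in C_c^\infty(\{3<|x|<4\})$ with $\na\Delta^{-1}\varphi_2=\na\mathsf H$ on $B_3$. Adding a large multiple of $\mathsf b(|x|)$ does not change this field on $B_3$, and it makes $\varphi_2\ge0$.

Finally let $\varphi_1=\varphi_0+\vartheta\chi_1$, where $\chi_1\in C_c^\infty(B_7)$ takes values in $[0,1]$ and equals $1$ on $B_6$. On $Q$, the difference $u^\flat-u_*=\na\mathsf H-v+O(\vartheta)$ is uniformly small. Outside $Q$ it may be very large, but it is bounded in $L^2\cap L^\infty$ independently of $\vartheta$, while $\rho^\flat\le(2\vartheta)^{1/\ga}$ there. It remains to take $\vartheta$ small.
\end{proof}

\subsection{Relaxation of the laminated shell}
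Fix $\varphi_1,\varphi_2,\vartheta$ as above. For small $\hbar>0$ let $g_\hbar$ be smooth and $1$-periodic with mean $1$, with $0\le g_\hbar\le2/\hbar$, and supported in $[0,\hbar]+\mathbb Z$. We consider the smooth data
\begin{equation}\label{data}
\varphi=\varphi_1+\varphi_2\,g_\hbar(x_1/\hbar^2),\qquad\rho_0=(\eta^\ga+\varphi)^{1/\ga},\qquad u_0=\na\Delta^{-1}\varphi,\qquad\eta^\ga\le\vartheta .
\end{equation}

\begin{prop}\label{Player}
There is $t_0>0$ such that, for all small $\hbar$, the solution with data \eqref{data} exists on $[0,t_0]$. At a time $t_1\le t_0$ it satisfies
\begin{gather}
\|\rho-\rho^\flat\|_{L^\infty(B_2)}=o(1),\qquad H(\rho)\le H(\rho^\flat)+o(1),\label{L1}\\
\|u-u_*\|_{L^j(\rho dx)}\le\|u^\flat-u_*\|_{L^j(\rho^\flat dx)}+o(1)\qquad(j=2,\,2p).\label{L2}
\end{gather}
Moreover there is a set $\Omega_{t_1}$ such that
\begin{equation}\label{L3}
\|a\|_{L^p(\Omega_{t_1})}=o(1),\qquad\rho\le2\sup_{|x|\ge1/2}\rho^\flat\quad\text{on }\{|x|\ge1\}\setminus\Omega_{t_1}.
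\end{equation}
Here $o(1)$ tends to zero as first $\hbar\to0$ and then $t_1\to0$, uniformly in $z$ and $\eta$.
\end{prop}
\begin{proof}
Constants may depend on $\varphi_1,\varphi_2,\vartheta$, but not on $\hbar,\eta,z$.

\smallskip\noindent{\bf Step 1. The initial data.}
We have $g_\hbar(x_1/\hbar^2)-1=\p_1\mathsf G$ with $|\mathsf G|\le\hbar^2$. Hence
\[
w_0:=u_0-u^\flat=\na\Delta^{-1}\big(\p_1(\varphi_2\mathsf G)-\mathsf G\,\p_1\varphi_2\big)
\]
satisfies $\|w_0\|_{L^2\cap L^6}\le C\hbar^2$. Also $\|\na w_0\|_6\le C/\hbar$, so $\|w_0\|_\infty\le C\hbar^{1/2}$. It follows that $E_0\le C$, that $\int\rho_0|u_0|^j\le C_j$ for all $j\ge2$, and that $\|\na u_0\|_2^2\le C/\hbar$.

Let $\Omega_0=\{3<|x|<4,\ g_\hbar(x_1/\hbar^2)>0\}$ and $\Omega_t=X(t,\Omega_0)$. Put
\[
P^\sharp=P\mathbf 1_{\Omega_t},\qquad\sigma=t+\hbar,\qquad\mathfrak m=(\hbar/\sigma)^{1-1/\ga}.
\]
Every cube $Q$ of side at least $\hbar^2$ satisfies $\int_{Q\cap\Omega_0}\rho_0\le C\hbar^{1-1/\ga}|Q|$.

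\smallskip\noindent{\bf Step 2. Uniform bounds.}
Assume that on some interval $[0,t^\star]$, $t^\star\le t_0$, all trajectories satisfy
\begin{equation}\label{boot2}
\Big|\int_{t'}^tF\Big|\le1,\qquad|X(t,x_0)-x_0|\le\sigma^{1-\nu}.
\end{equation}
By \eqref{ODE2}, we have $P\le C/\sigma$ and $\rho\ge c\eta$ everywhere, $P\le C$ outside $\Omega_t$, and $\rho\ge c$ on $B_5$. So $a$ is bounded in $L^2\cap L^\infty(\Omega_t^c)$, and $|a|\le CP^\sharp$ on $\Omega_t$. By conservation of mass and \eqref{boot2}, every cube $Q$ of side $\sigma^{1-\nu}$ satisfies
\begin{equation}\label{morrey}
\int_QP^\sharp\le C\sigma^{-(1-1/\ga)}\int_{Q\cap\Omega_t}\rho\le C\mathfrak m|Q| .
\end{equation}
In particular $\int P^\sharp\le C\mathfrak m$ and $\|P^\sharp\|_{L^{3/2}(Q)}\le C\sigma^{-1/3}\sigma^{2(1-\nu)}$. The Poincar\'e-Sobolev inequality then gives, for any function $\mathsf f$,
\[
\int_QP^\sharp\mathsf f^2\le C\mathfrak m\int_Q\mathsf f^2+C\sigma^{\f53-2\nu}\int_Q|\na\mathsf f|^2 .
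\]
We take $\mathsf f=|u|^{j/2}$ and sum over the cubes of a grid that meet $\Omega_t$. These cubes lie in $B_5$, where $\rho\ge c$. Using $|u|^{j-2}\le1+\mathsf f^2$, we get
\[
\int_{\Omega_t}a^2|u|^{j-2}\le\f{C\mathfrak m}\sigma\Big(1+\int\rho|u|^j\Big)+C\sigma^{\f23-2\nu}\int|u|^{j-2}|\na u|^2 .
\]
Since $\nu<\f14$, the last term is absorbed in \eqref{mom} when $t_0$ and $\hbar$ are small. Since $\ga>1$, we have $\int_0^\infty\mathfrak m\,\sigma^{-1}dt\le C$. Lemma \ref{Lmom} with $\chi=1$ and Gronwall's lemma yield
\begin{equation}\label{mombd}
\int\rho|u|^j(t)+\int_0^t\|u\|_{3j}^j\le C\qquad(j=p,\,4p).
\end{equation}

Consider the intervals $I=[0,\hbar]$ and $I=[2^i\hbar,2^{i+1}\hbar]$, $i\ge0$. As in \eqref{c1}, Lemma \ref{Lcrude} gives $\int_I\|\na u\|_6^2\le C\sigma^{-C_1}$. So Lemma \ref{Lshort} applies with $O_t=\R^3$, and the average of $a$ in \eqref{short} is bounded by \eqref{morrey}. Summing over $I$, we obtain
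\begin{equation}\label{impr}
\Big|\int_{t'}^tF\Big|\le C\sigma^{\nu/2},\qquad|X(t,x_0)-x_0|\le C\sigma^{1-\nu/4}.
\end{equation}
This improves \eqref{boot2} for small $t_0$ and $\hbar$. By Lemma \ref{Lcont}, the solution exists on $[0,t_0]$.

\smallskip\noindent{\bf Step 3. The density.}
For $x_0\notin\Omega_0$, \eqref{ODE} and \eqref{impr} give
\[
\rho(t_1,X(t_1,x_0))=(1+o(1))\rho^\flat(x_0),\qquad X(t_1,x_0)=x_0+o(1).
\]
The functions $\rho^\flat$ are equicontinuous. This proves the first part of \eqref{L1} and the second part of \eqref{L3}. On $\Omega_{t_1}$ we have $h_\eta(\rho)+|a|^p\le Ct_1^{1-p}P^\sharp$, and the integral of this tends to zero with $\hbar$. Finally
\[
\f d{dt}\int_{\Omega_t^c}h_\eta(\rho)=-\int_{\Omega_t^c}a\dv u\le C\|\na u\|_2,
\]
whose integral over $[0,t_1]$ is at most $C\sqrt{t_1}$. This completes \eqref{L1} and \eqref{L3}.

\smallskip\noindent{\bf Step 4. The velocity.}
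The difference $w=u-u^\flat$ solves
\begin{equation}\label{wflat}
\p_t(\rho w)+\dv(\rho u\otimes w)=\Delta u-\na a-\rho u\cdot\na u^\flat .
\end{equation}
Let $\hbar\le t_1^2$. By \eqref{energy} there is $t'\in[t_1^2,t_1]$ with $t'\|\na u(t')\|_2^2\le C/|\ln t_1|$. We test \eqref{wflat} on $[0,t']$ with the time-independent function $\mathsf w=w(t')$. By \eqref{mombd} and \eqref{morrey},
\[
\|\rho u\otimes w\|_2+\|a\|_2+\|\rho u\cdot\na u^\flat\|_{6/5}\le C\sigma^{-1/2}.
\]
For the initial term we use $\rho_0\le\eta+C\hbar^{-1}\mathbf 1_{B_7}$ and $\eta\|\mathsf w\|_2^2\le C$. These give $|\int\rho_0w_0\cdot\mathsf w|\le C\hbar(1+\|\na\mathsf w\|_2)$. Hence
\[
\int\rho|w|^2(t')\le C(1+\|\na\mathsf w\|_2)\Big(\hbar+\int_0^{t'}\big(\sigma^{-1/2}+\|\na u\|_2\big)dt\Big)\le C|\ln t_1|^{-1/2}.
\]
On $[t',t_1]$, testing \eqref{wflat} with $w$ gives
\[
\f d{dt}\int\rho|w|^2\le C(1+\|a\|_2^2)\le C(1+\mathfrak m/\sigma).
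\]
Since $\int_{t_1^2}^{t_1}\mathfrak m\,\sigma^{-1}dt\to0$ as $\hbar\to0$, we get $\int\rho|w|^2(t_1)=o(1)$. By interpolation with \eqref{mombd}, also $\int\rho|w|^{2p}(t_1)=o(1)$.

It remains to note that $\f d{dt}\int\rho|u^\flat-u_*|^j=\int\rho u\cdot\na|u^\flat-u_*|^j$ is bounded, and that $\|\rho_0-\rho^\flat\|_1\le C\hbar^{1-1/\ga}$. This proves \eqref{L2}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
We first record the size of $\mathcal E_0$ for a rescaled pulse, for any $\ga\ge1$. Let $\varphi\ge0$ range over a bounded set of Schwartz functions with $\|\varphi\|_\infty=1$, and let
\begin{equation}\label{pulse}
a_0=\delta^{-\al}\varphi(x/l),\qquad u_0=\na\Delta^{-1}a_0,\qquad l=L\delta^{\al/\al_c}\le1 .
\end{equation}
Then \eqref{class} holds, and $F_0$, $\curl u_0$ and $\dot u_0$ vanish. Moreover
\[
\|\sqrt{\rho_0}u_0\|_2^2\le CL^2\delta^{-\al}l^3,\quad H(\rho_0)\le C(1+|\ln\delta|)\delta^{-\al}l^3,\quad\|a_0\|_2^2+\|a_0\|_6^2\le C\delta^{-2\al}l .
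\]
Therefore
\begin{equation}\label{size}
\mathcal E_0\le C(1+L^2+|\ln\delta|)(l/\delta)^3+C\,l/\delta .
\end{equation}
If $\al>\al_c$ and $L\le|\ln\delta|$, this tends to zero with $\delta$.

Now consider the solutions of Proposition \ref{Player} at time $t_1$, with $\epsilon'\le1$ and with all the $o(1)$ terms at most $1$. By \eqref{ref} and \eqref{range},
\[
H(\rho^\flat)\le\f{\|\varphi_1\|_1}{\ga-1}\le C,\qquad\int\rho|u_*|^2\le C\int_{B_2}d_0^{-\mu\ga}\le C,
\]
where $C$ depends only on the profile. By \eqref{L1}--\eqref{L3} and \eqref{elem}, the quantities $E(t_1)$ and $\|a(t_1)\|_{L^p(|x|\ge1)}$ are then at most a constant $A$ that also depends only on the profile.

We apply Proposition \ref{Prob} with this $A$. It fixes $T$, $\epsilon$ and $(\rho_*^z,u_*^z)$. We then choose $\epsilon'$, then $t_1\le\f12$, and then $\hbar$, so small that the states at time $t_1$ satisfy \eqref{H1} and \eqref{H2} for all $z$ and all $\eta$ with $\eta^\ga\le\vartheta$. These states form a continuous family of smooth data. Hence for each such $\eta$ there is $z$ for which the solution with data \eqref{data} has $T^*\le t_1+T\le1$.

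The family $\mathcal K=\{\varphi^z:z\in\mathbb B\}$ is compact and does not depend on $\eta$. Take $\eta=\delta^{\al_c/\ga}$ and apply \eqref{scal} with $\Lambda=\eta$. The data become \eqref{model} with $\al=\al_c$ and $v=0$, and the lifespan becomes at most $\delta^{\al_c}$. This proves (1).

For (2), take these same data and define $\delta'$ by $(\delta')^{-\al}=\delta^{-\al_c}\|\varphi\|_\infty$. The data have the form \eqref{pulse} with parameter $\delta'$, profile $\varphi/\|\varphi\|_\infty$, width $l=\delta$, and $L=\|\varphi\|_\infty^{1/\al_c}\le C$. By \eqref{size}, the quantity $\mathcal E_0$ computed with $(\al,\delta')$ tends to zero, while $T^*\le C(\delta')^\al$. In both cases the density is unbounded by Lemma \ref{Lcont}. \qed

\subsection{Proof of Theorem \ref{T3}}
Take the data \eqref{pulse} with $\varphi=e^{-|x|^2}$ and $L=|\ln\delta|$. By \eqref{size}, $\mathcal E_0\to0$. The functions
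\[
\hat\rho(t,x)=\delta^{\al/\ga}\rho(\delta^\al t,lx),\qquad\hat u(t,x)=\delta^\al l^{-1}u(\delta^\al t,lx)
\]
satisfy the continuity equation, with far field density $\eta=\delta^{\al/\ga}$, and
\[
L^2\hat\rho\,(\p_t\hat u+\hat u\cdot\na\hat u)=\Delta\hat u-\na\hat a,\qquad\hat a=\hat\rho^\ga-\eta^\ga .
\]
Their initial values are $(\eta^\ga+\varphi)^{1/\ga}$ and $V_0=\na\Delta^{-1}\varphi$.

The symmetric matrix $\na V_0$ tends to zero at infinity. It is not everywhere non-negative, since $V_0\not\equiv0$ and $V_0\to0$ at infinity. Let $-1/t_c<0$ be the minimum over $\R^3$ of its least eigenvalue. For $t<t_c$ the map $x\mapsto x+tV_0(x)$ is a diffeomorphism, and
\[
V(t,x+tV_0(x))=V_0(x),\qquad\rho_\infty(t,x+tV_0(x))=\f{\varphi^{1/\ga}(x)}{\det(\mathrm{Id}+t\na V_0(x))}
\]
define a smooth solution of the pressureless Euler equations. Since $\varphi>0$, we have $\sup\rho_\infty(t)\to\infty$ as $t\uparrow t_c$.

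Suppose that the theorem fails. Then $\hat\rho\le M$ along a sequence $\delta\to0$, and by Lemma \ref{Lcont} these solutions are global. Choose $t_1<t_c$ with $\sup\rho_\infty(t_1)>M$. Put $w=\hat u-V$ and $\mathsf y=\f{L^2}2\int\hat\rho|w|^2+H(\hat\rho)$. On $[0,t_1]$,
\[
\mathsf y'=-L^2\int\hat\rho\,w\otimes w:\na V-\int\na\hat u:\na w-\int\hat a\dv V\le C(1+\mathsf y).
\]
Here we used $-\na\hat u:\na w\le\f14|\na V|^2$ and \eqref{elem}. Since $\mathsf y(0)=H(\hat\rho(0))\le CL$, we get $\int\hat\rho|w|^2\le C/L\to0$.

Now $\p_t\hat\rho+\dv(\hat\rho V)=-\dv(\hat\rho w)$. Testing with compactly supported functions transported by $V$ shows that $\hat\rho(t_1)\to\rho_\infty(t_1)$ in the sense of distributions. This contradicts $\hat\rho\le M$. \qed

\end{document}
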